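\documentclass[11pt,letterpaper]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\cl}{cl}

\title{A Short Proof of the Almost Non-Adaptive
\(\frac12\)-Approximation for Matroid Prophet Inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Prophet inequalities measure the cost of having to choose online.
Kalantarzadeh and Pashkovich proved that fixed thresholds, together with a
stricter matroid chosen in advance, collect $\frac12$ of the ex-ante
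relaxation under a matroid constraint. For the intersection of $q$ matroids
they obtained $\frac1{q+1}$.

We give a short proof of both results. For one matroid, we maximize
$\sum_e x_ev_e\log(x_e+z_e)$ over the base polytope and use the gradient as a
price vector. The algorithm accepts an element in its top $x_e$-quantile
whenever the accepted set still extends to a basis of maximum price. The
analysis rests on first-order optimality and one use of the augmentation
axiom.

For $q$ matroids, the same argument works with another explicit smooth
function. It needs no density decomposition, fixed-point theorem, or
subgradient calculus. The prices can be computed exactly in polynomial time.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A prophet inequality compares two players who choose among independent random
values with known distributions. The online algorithm sees the values one at a
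time and must keep or discard each at once, while the prophet sees them all
before choosing. When only one value may be kept, the algorithm can secure
half of the prophet's expectation, and in general no more~\cite{KS78}.
Samuel-Cahn~\cite{SC84} showed that one threshold, set in advance, is enough.

Kleinberg and Weinberg~\cite{KW19} extended the factor $\frac12$ to the
independent sets of any matroid, and Lee and Singla~\cite{LS18} proved it
against the larger ex-ante benchmark. The thresholds of these algorithms move
as elements are accepted. Fixed thresholds alone give no constant factor for
general matroids, as Feldman, Svensson, and Zenklusen~\cite{FSZ21} showed. A
remedy, which goes back to Chawla et al.~\cite{CHMS10}, is to also shrink the
family of feasible sets before the first arrival. Such algorithms are called
\emph{almost non-adaptive}, and~\cite{FSZ21} gives one with guarantee
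$\frac14$.

Kalantarzadeh and Pashkovich~\cite{KP26} proved that almost non-adaptive
algorithms attain the optimal factor $\frac12$, even against the ex-ante
benchmark. They also obtained $\frac1{q+1}$ for the intersection of $q$
matroids. Earlier bounds were $\frac1{4q-2}$~\cite{KW19} and
$\frac1{e(q+1)}$~\cite{FSZ21}, and Correa et al.~\cite{CCFPW24} had reached
$\frac1{q+1}$ for partition matroids. MacRury, Nuti, and
Vondr\'ak~\cite{MNV26} prove the factor $\frac1{q+1}$ for $q$-matchoids, and
Abdi, Banihashem, Hajiaghayi, and Mittal~\cite{ABHM26} prove the factor
$\frac12$ when the arrival order may depend on the realized values.

The proofs in these three recent papers cut each matroid into blocks of
decreasing density, establish inequalities within each block, and add the
blocks up. We show that these steps can be avoided.

\subsection{Our result and techniques}

We reprove the guarantees of~\cite{KP26} at full strength. They hold against
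the ex-ante relaxation, and the algorithms do not know the arrival order. The
thresholds are the top $x_e$-quantiles of an ex-ante solution $x$, each matroid
is replaced by a direct sum of its minors, and the preprocessing takes
polynomial time once the ex-ante solution is given.

Here is the argument for one matroid. Call $e$ \emph{active} when its value
lies in its top $x_e$-quantile, and let $v_e$ be its mean value when active.
The benchmark is $W=\sum_e x_ev_e$. Choose a random basis $B$, independent of
the values, whose marginals $z_e=\Pr[e\in B]$ maximize
\[
\sum_{e}x_ev_e\log(x_e+z_e),
\qquad\text{and set}\qquad
p_e:=\frac{x_ev_e}{x_e+z_e}.
\]
Since $p$ is the gradient, $B$ always has maximum price among all bases. This
price is $p\cdot z$. It is at least $W/2$, because $p\cdot z\ge p\cdot x$ and
$p\cdot z+p\cdot x=W$.

The algorithm accepts active elements greedily, keeping the accepted set $I$
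inside some basis of maximum price. An element that is available when it
arrives contributes, beyond its price, an expected surplus of
$x_e(v_e-p_e)=p_ez_e$. Hence
\[
\E[\mathrm{ALG}]
=\E\bigl[p(I)+p(\text{elements of $B$ that were available})\bigr].
\]
The bases of maximum price form a matroid, so $I$ can be completed to one of
them with elements of $B$. All the added elements were available. Thus the
quantity inside the expectation is always at least $p\cdot z\ge W/2$.

For $q$ matroids we choose one random basis in each, and replace the logarithm
by a harmonic mean of the marginals.

\subsection{Comparison with related work and computational aspects}

Our contribution is the proof; the guarantees and the form of the algorithms
are due to~\cite{KP26}. In fact, our argument also applies to their first
algorithm itself (Remark~\ref{rem:extraction}).
Table~\ref{tab:proofs} shows which steps are replaced.

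\begin{table}[ht]
\centering
\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|p{0.18\textwidth}|p{0.37\textwidth}|p{0.35\textwidth}|}
\hline
\textbf{Proof}&\textbf{Source of the prices}&\textbf{Matroid analysis}\\
\hline
One matroid \cite{KP26,ABHM26}
&Repeated extraction and contraction of a set of largest threshold
&Inequalities in each block, monotone thresholds, summation by parts\\
\hline
$q$ matroids \cite{KP26}
&Brouwer's theorem, after proving continuity of the density decomposition
&Inequalities in each block, monotone prices, summation by parts\\
\hline
$q$ matroids \cite{MNV26}
&Subgradient conditions for a nonsmooth convex potential
&Inequalities in each block of a weighted principal partition\\
\hline
This paper
&Gradient of a smooth function at its maximum, and a limit if $q\ge2$
&One augmentation among the bases of maximum price\\
\hline
\end{tabular}
\caption{Ingredients of the proofs of the almost non-adaptive guarantees.}
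\label{tab:proofs}
\end{table}

Several ideas are borrowed. Splitting value into price and surplus is
standard, and all the proofs in the table do so. Completing the accepted set
from an independent random basis comes from Kleinberg and
Weinberg~\cite{KW19}. Our logarithmic objective is of Eisenberg--Gale
type~\cite{EG59}, and the link between separable optimization over a base
polytope and density decompositions goes back to Fujishige~\cite{Fuj80}. The
conditions we place on the prices (Definition~\ref{def:clearing-q}) appear
in~\cite[Section~3]{MNV26} and, in a slightly different form, in the appendix
of~\cite{KP26}. Both papers derive them from a convex potential on prices and
then pass to a density decomposition. We use the conditions directly, and we
obtain them by optimizing over bases, where the prices have a closed form. Our
objective for $q$ matroids is a smoothed dual of their potential.

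That potential enters this paper only in the proof of the running time, where
we also cite the ellipsoid method and exact convex quadratic programming. The
approximation guarantees use only the basic properties of matroids and
elementary calculus.

\subsection{Organization of the paper}

Section~\ref{sec:prelim} fixes the model and proves two standard facts.
Section~\ref{sec:one} treats one matroid, and Section~\ref{sec:many} treats
intersections. Appendix~\ref{app:time} shows how to compute the prices.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Online Model and the Ex-Ante Relaxation}

The elements $e$ of a finite set $U$ have independent nonnegative values $X_e$
with known distributions and finite means. They arrive in an order that is
fixed before the values are drawn and is unknown to the algorithm. The
accepted set must be independent in each of the matroids $M_1,\dots,M_q$ on
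$U$. For $a\in\R^U$ and $S\subseteq U$, we write $a(S)=\sum_{e\in S}a_e$.

\begin{definition}[Almost non-adaptive algorithm]
Such an algorithm chooses in advance thresholds $\tau_e$ and a downward-closed
family $\mathcal F'$ of feasible sets. An arriving element $e$ is
\emph{available} if adding it to the elements accepted so far gives a set in
$\mathcal F'$. It is accepted if it is available and $X_e\ge\tau_e$. A tie
$X_e=\tau_e$ may be decided by an independent coin of fixed bias.
\end{definition}

For a matroid $M$, let $P_M$ and $Q_M$ be the convex hulls of the indicator
vectors of its independent sets and of its bases, respectively. Let
$x\in\bigcap_iP_{M_i}$, and discard the elements with $x_e=0$. Choose
$\tau_e\ge0$ and the coin so that $e$ passes its threshold with probability
exactly $x_e$. In that event we call $e$ \emph{active}. Put
\[
v_e:=\E[X_e\mid e\text{ is active}],
\qquad
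W:=\sum_{e\in U}x_ev_e.
\]
The \emph{ex-ante relaxation} is the maximum of $W$ over all such $x$. It is at
least the prophet's expected value. Indeed, the prophet's selection
probabilities form such a vector $x$, and any rule that selects $e$ with
probability $x_e$ gains at most $x_e\tau_e+\E(X_e-\tau_e)^+=x_ev_e$ from it.

From now on we fix any such $x$ and use these thresholds. This includes the
Bernoulli instances, where $X_e$ is $v_e$ with probability $x_e$ and is
otherwise $0$. Only $\mathcal F'$ remains to be chosen. We denote the final
accepted set by $I$.

\begin{lemma}[Price and surplus]
\label{lem:split}
Let $T\in\R^U$ and $y_e:=x_e(v_e-T_e)$. For every $\mathcal F'$ and every
arrival order,
\[
\E[X(I)]=\E[T(I)]+\sum_{e\in U}y_e\Pr[e\text{ is available}].
\]
\end{lemma}

\begin{proof}
We have $e\in I$ exactly when $e$ is active and available. Availability is
determined by earlier elements, so it is independent of $X_e$ and the coin of
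$e$. Hence
$\E[(X_e-T_e)\mathbf 1_{e\in I}]=y_e\Pr[e\text{ is available}]$. Sum over $e$.
\end{proof}

\subsection{Bases of Maximum Price}

Let $M$ be a matroid on $U$ with rank function $r$, and let $p\in\R_+^U$ take
the values $t_1>\dots>t_\ell$. Put $U_j:=\{e:p_e=t_j\}$ and
$A_j:=U_1\cup\dots\cup U_j$, with $A_0:=\emptyset$. The next fact is a form of
the greedy theorem~\cite{Edm71}.

\begin{lemma}
\label{lem:greedy}
The bases $B$ of $M$ that maximize $p(B)$ are exactly the bases of the matroid
\[
M^p:=\bigoplus_{j=1}^{\ell}(M/A_{j-1})|U_j.
\]
\end{lemma}

\begin{proof}
Every basis has $p(B)=t_\ell\,r(U)+\sum_{j<\ell}(t_j-t_{j+1})|B\cap A_j|$ and
$|B\cap A_j|\le r(A_j)$. Extending a basis of $A_1$ to one of $A_2$, and so on,
attains all these bounds at once. So the maximizers are the sets $B$ for which
each $B\cap A_j$ is a basis of $A_j$. By the definition of contraction, this
says that each $B\cap U_j$ is a basis of $(M/A_{j-1})|U_j$.
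\end{proof}

In particular, independent sets of $M^p$ are independent in $M$. We call
$z\in Q_M$ \emph{$p$-optimal} if it maximizes $p\cdot z$ over $Q_M$, or
equivalently, if it is a convex combination of bases of $M^p$. Since $p\ge0$
and every independent set lies in a basis, a $p$-optimal $z$ satisfies
\begin{equation}
\label{eq:dominate}
p\cdot x\le p\cdot z\qquad\text{for every }x\in P_M.
\end{equation}

\section{An Almost Non-Adaptive $\frac12$-Approximation via a Logarithmic
Objective}
\label{sec:one}

In this section there is a single matroid $M$, and $x\in P_M$.

\subsection{The Prices}

\begin{definition}[Clearing prices]
\label{def:clearing}
A vector $p\in\R_+^U$ is \emph{clearing} if some $p$-optimal $z\in Q_M$
satisfies
\[
p_ez_e=x_e(v_e-p_e)\qquad\text{for every }e\in U.
\]
\end{definition}

\begin{lemma}
\label{lem:exist}
Clearing prices exist.
\end{lemma}

\begin{proof}
As every $x_e$ is positive, the function $\sum_ex_ev_e\log(x_e+z_e)$ is smooth
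near the compact convex set $Q_M$. Let $z$ maximize it over $Q_M$, and let $p$
be its gradient at $z$, so that $p_e=x_ev_e/(x_e+z_e)$. This rearranges to the
required equation. For every $z'\in Q_M$, the derivative $p\cdot(z'-z)$ towards
$z'$ is at most $0$, so $z$ is $p$-optimal.
\end{proof}

The next lemma says that the price of a set pays for the surplus it blocks.

\begin{lemma}
\label{lem:block}
Let $p\in\R_+^U$ and let $z$ be $p$-optimal. If $I$ is independent in $M^p$ and
$F$ is its closure in $M^p$, then
\[
\sum_{e\in F}p_ez_e\le p(I).
\]
\end{lemma}

\begin{proof}
Let $B$ be a basis of $M^p$. By augmentation, there is $J\subseteq B\setminus I$
such that $I\cup J$ is a basis of $M^p$. Then $J\cap F=\emptyset$. All bases of
$M^p$ have the same price, so
\[
p(B\cap F)\le p(B)-p(J)=p(I).
\]
The claim follows because $z$ is a convex combination of such bases $B$.
\end{proof}

\subsection{The Algorithm}

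\begin{algorithm}[H]
\caption{\textsc{MaxPriceBasis}}
\label{alg:one}
\begin{algorithmic}[1]
\State Fix clearing prices $p$, and set $I\gets\emptyset$
\For{each arriving element $e$}
\State Add $e$ to $I$ if $e$ is active and $I\cup\{e\}$ is independent in $M^p$
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{theorem}
\label{thm:one}
Algorithm~\ref{alg:one} is almost non-adaptive, and for every arrival order,
\[
\E[X(I)]\ge\frac12\sum_{e\in U}x_ev_e.
\]
With an optimal $x$, it thus collects at least half of the ex-ante relaxation,
and hence at least half of the prophet's expected value.
\end{theorem}

\begin{proof}
The family $\mathcal F'$ consists of the independent sets of $M^p$, which are
independent in $M$. Let $z$ be as in Definition~\ref{def:clearing}, and put
$y_e:=p_ez_e=x_e(v_e-p_e)\ge0$. By~\eqref{eq:dominate},
\[
W=y(U)+p\cdot x\le y(U)+p\cdot z=2y(U).
\]
An element that was not available lies in the closure $F$ of the final set $I$
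in $M^p$. Hence Lemmas~\ref{lem:split} and~\ref{lem:block} give
\[
\E[X(I)]\ge\E\bigl[p(I)+y(U)-y(F)\bigr]\ge y(U)\ge\frac W2.\qedhere
\]
\end{proof}

This completes the proof for one matroid. The next two remarks relate it to
earlier work and are not used later.

\begin{remark}[The extraction procedure]
\label{rem:extraction}
Write $w_e=x_ev_e$. The first algorithm of~\cite{KP26} repeatedly removes a
nonempty set $S\subseteq U\setminus A$ maximizing $w(S)/(x(S)+r_{M/A}(S))$,
where $A$ is the union of the earlier pieces. It takes $S=U\setminus A$ if that
set is a maximizer. It then accepts active elements greedily in the direct sum
$N$ of the minors $(M/A)|S$.

Our proof covers every run of this procedure. Suppose that
$A_{j-1}\subseteq A\subsetneq A_j$ and $z(A)=r(A)$, as holds at the start. For
$S\subseteq U\setminus A$,
\[
w(S)=\sum_{e\in S}p_e(x_e+z_e)
\le t_j\bigl(x(S)+z(S)\bigr)
\le t_j\bigl(x(S)+r_{M/A}(S)\bigr).
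\]
Equality holds for $S=A_j\setminus A$, and so also for the extracted set $S$.
If $t_j>0$, this forces $S\subseteq U_j$ and $z(A\cup S)=r(A\cup S)$. If
$t_j=0$, then $S=U\setminus A$ and the same is true. By induction, $p$ is
constant on each piece and $z(A)=r(A)$ at every step. So all bases of $N$ have
the same price, and $z$ is a convex combination of them. Lemma~\ref{lem:block}
uses nothing else, and Theorem~\ref{thm:one} holds with $N$ in place of $M^p$.
\end{remark}

\begin{remark}[Orders that depend on the values]
An observation of Abdi et al.~\cite{ABHM26} recovers their stronger guarantee
from the same prices. Use $p_e$ as the threshold of $e$, put
$R:=\{e:X_e\ge p_e\}$, and take closures in $M^p$. In every order,
$\cl(I)=\cl(R)$, and $I$ contains each $e\in R$ outside
$\cl(R\setminus\{e\})$. By Lemma~\ref{lem:block},
\[
X(I)\ge y(\cl(R))
+\sum_{e\in U}(X_e-p_e)^+\,\mathbf 1_{e\notin\cl(R\setminus\{e\})}.
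\]
The right side does not depend on the order. In each summand the two factors
are independent, with means at least $y_e$ and $\Pr[e\notin\cl(R)]$,
respectively. So the right side has mean at least $y(U)\ge W/2$.
\end{remark}

\section{A $\frac1{q+1}$-Approximation under Matroid Intersection}
\label{sec:many}

Now let $x\in\bigcap_{i=1}^qP_{M_i}$. Each matroid charges its own price, and
the surplus of an element is measured against the sum of these prices.

\subsection{The Coupled Prices}

\begin{definition}[Clearing prices for $q$ matroids]
\label{def:clearing-q}
Vectors $p^1,\dots,p^q\in\R_+^U$, with sum $T$, are \emph{clearing} if there
are $p^i$-optimal points $z^i\in Q_{M_i}$ such that
\[
p^i_ez^i_e=x_e(v_e-T_e)\qquad\text{for all }i\text{ and }e.
\]
\end{definition}

For $q=1$ this is Definition~\ref{def:clearing}. Write $(p)^2$ for the
coordinatewise square of a vector $p\ge0$. The matroid $M^p$ depends only on
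how the entries of $p$ are ordered, so
\begin{equation}
\label{eq:square}
z\text{ is $p$-optimal}\iff z\text{ is $(p)^2$-optimal}.
\end{equation}

\begin{lemma}
\label{lem:exist-q}
Clearing prices exist for every $q$.
\end{lemma}

\begin{proof}
We solve the equations for the prices, shifting $z$ by $\varepsilon>0$ to avoid
division by zero. For $z=(z^1,\dots,z^q)\in\prod_iQ_{M_i}$, define
\[
D_e:=\frac1{x_e}+\sum_{i=1}^q\frac1{z^i_e+\varepsilon},
\qquad
p^i_e:=\frac{v_e}{D_e\,(z^i_e+\varepsilon)},
\qquad
\Phi(z):=\sum_{e\in U}\frac{v_e^2}{D_e}.
\]
Then $T_e=\sum_ip^i_e=v_e-v_e/(x_eD_e)$. Hence $0\le p^i_e\le v_e$ and
\begin{equation}
\label{eq:shifted}
p^i_e\,(z^i_e+\varepsilon)=\frac{v_e}{D_e}=x_e(v_e-T_e).
\end{equation}
Differentiation gives $\partial\Phi/\partial z^i_e=(p^i_e)^2$. Thus, at a
maximizer of $\Phi$, each $z^i$ is $(p^i)^2$-optimal, and so $p^i$-optimal
by~\eqref{eq:square}.

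Finally, let $\varepsilon\to0$ along a sequence for which these bounded vectors
$z^i$ and $p^i$ converge. Equation~\eqref{eq:shifted} passes to the limit, and
so do the inequalities $p^i\cdot z^i\ge p^i(B)$ for the bases $B$ of $M_i$.
\end{proof}

\subsection{The Online Algorithm}

\begin{algorithm}[H]
\caption{\textsc{MaxPriceBases}}
\label{alg:many}
\begin{algorithmic}[1]
\State Fix clearing prices $p^1,\dots,p^q$, and set $I\gets\emptyset$
\For{each arriving element $e$}
\State Add $e$ to $I$ if $e$ is active and $I\cup\{e\}$ is independent in every
$M_i^{p^i}$
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{theorem}
\label{thm:many}
Algorithm~\ref{alg:many} is almost non-adaptive, and for every arrival order,
\[
\E[X(I)]\ge\frac1{q+1}\sum_{e\in U}x_ev_e.
\]
With an optimal $x$, it thus collects at least a $\frac1{q+1}$ fraction of the
ex-ante relaxation, and hence of the prophet's expected value.
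\end{theorem}

\begin{proof}
The family $\mathcal F'$ consists of the common independent sets of the
matroids $M_i^{p^i}$, which are feasible. Put $y_e:=x_e(v_e-T_e)$, so that
$y_e=p^i_ez^i_e\ge0$ for every $i$. By~\eqref{eq:dominate},
\[
W=y(U)+\sum_{i=1}^qp^i\cdot x\le y(U)+\sum_{i=1}^qp^i\cdot z^i=(q+1)\,y(U).
\]
Let $F_i$ be the closure of the final set $I$ in $M_i^{p^i}$. An element that
was not available lies in some $F_i$. Hence Lemmas~\ref{lem:split}
and~\ref{lem:block} give
\[
\E[X(I)]\ge y(U)+\sum_{i=1}^q\E\bigl[p^i(I)-y(F_i)\bigr]
\ge y(U)\ge\frac W{q+1}.\qedhere
\]
\end{proof}

\begin{remark}[Polynomial-time implementation]
Given rational $x$ and $v$ and independence oracles,
Appendix~\ref{app:time} computes clearing prices exactly in polynomial time,
for every $q\ge1$. The algorithms do not need the points $z^i$. A set $I$ is
independent in $M^p$ exactly when
$r(A_{j-1}\cup(I\cap U_j))=r(A_{j-1})+|I\cap U_j|$ for all $j$. So
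Algorithms~\ref{alg:one} and~\ref{alg:many} both run in polynomial time once
the ex-ante solution is given.
\end{remark}

\appendix

\section{Polynomial-Time Computation of the Prices}
\label{app:time}

For $p=(p^1,\dots,p^q)$ with sum $T$, consider the convex function
\[
\Psi(p):=\sum_{i=1}^q\ \max_{B\text{ basis of }M_i}\ \sum_{e\in B}(p^i_e)^2
+\sum_{e\in U}x_e(v_e-T_e)^2.
\]
Up to a factor of $2$, this is the potential of~\cite{MNV26}; a variant appears
in the appendix of~\cite{KP26}. Let $K$ be the box given by
$0\le p^i_e\le v_e+1$. It contains all clearing prices, since these satisfy
$T_e\le v_e$.

\begin{lemma}
Every minimizer of $\Psi$ over $K$ is clearing.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:exist-q}, there are clearing prices $\bar p$, with associated
points $z^i$. Define the convex quadratic
\[
L(p):=\sum_{i=1}^q\sum_{e\in U}z^i_e(p^i_e)^2+\sum_{e\in U}x_e(v_e-T_e)^2.
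\]
The equations of Definition~\ref{def:clearing-q} say exactly that
$\nabla L(p)=0$. In particular, $\bar p$ is an unconstrained minimizer of $L$.
For $p\in K$ we have $L(p)\le\Psi(p)$, and by~\eqref{eq:square} equality holds
exactly when each $z^i$ is $p^i$-optimal. If $p$ minimizes $\Psi$ over $K$,
then
\[
L(\bar p)\le L(p)\le\Psi(p)\le\Psi(\bar p)=L(\bar p).
\]
So $\nabla L(p)=0$ and $L(p)=\Psi(p)$, which means that $p$ is clearing.
\end{proof}

We use two published algorithms.
\begin{enumerate}
\item[(a)] Let $f$ be a convex function on $\R^d$ that can be evaluated at
rational points in polynomial time. Suppose that $f$ has a Lipschitz constant
of polynomial bit length within distance $1$ of a full-dimensional rational
box. Then a rational point of the box whose value is within $\delta$ of the
minimum over the box can be found in time polynomial in the input size and
$\log(1/\delta)$. This is~\cite[Theorem~4.3.13]{GLS88}, with the output
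projected onto the box.
\item[(b)] A convex quadratic with rational coefficients has a rational
minimizer over any nonempty polytope given by rational inequalities, and one
can be found in polynomial time~\cite{KTK80}. In particular, the minimum value
has polynomial bit length.
\end{enumerate}

\begin{lemma}
Given rational $x$ and $v$ and independence oracles for $M_1,\dots,M_q$, an
exact minimizer of $\Psi$ over $K$ can be found in polynomial time.
\end{lemma}

\begin{proof}
Choose one linear order of $U$ for each $i$. The corresponding \emph{cell} is
the set of $p\in K$ for which each $p^i$ is non-increasing along the $i$th
order. The cells are polytopes that cover $K$. Throughout a cell, the greedy
basis for the $i$th order attains the $i$th maximum in $\Psi$. So minimizing
$\Psi$ over a cell is an explicit convex quadratic program of polynomial size.

By (b), there is a bound $s$, polynomial in the input size, such that the
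minimum over each cell is rational with denominator at most $2^s$. Two
different cell minima therefore differ by at least $2^{-2s}$.

The greedy algorithm evaluates $\Psi$, and the Lipschitz condition in (a) holds
because $\Psi$ is a maximum of quadratics with coefficients of polynomial bit
length. Apply (a) with $\delta=2^{-2s-1}$, and sort the coordinates of the
resulting point to find a cell containing it. The minimum over this cell is
within $\delta$ of the smallest cell minimum, so the two are equal. Applying
(b) to this cell gives an exact minimizer over $K$.
\end{proof}

\end{document}
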